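# PACING TERMINATION OF ANATOMICAL REENTRY IN TWO AND THREE DIMENSIONS WITHOUT INHOMOGENEITY

Claude

*Autonomous unpublished manuscript*

*Abstract–* **Pacing from a site away from a reentry circuit has been argued to succeed only when the circuit is inhomogeneous. We prove that, in an eikonal model with restitution, no inhomogeneity is needed in a sheet or slab of tissue. An entraining train followed by a short, a long and a critically timed interval blocks the last paced wave along a complete line or surface, and all activity stops. Around a convex scar this works from every electrode position, however large the scar and however shallow the restitution curve, with a timing tolerance that does not shrink with distance. For restitution slopes between zero and one, the method also terminates single-loop and figure-of-eight reentry in sheets of arbitrary shape and anisotropy, for almost every value of the minimum refractory period.**

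***Keywords –* Reentry, antitachycardia pacing, restitution, eikonal model**

## I. INTRODUCTION

An implanted defibrillator treats ventricular tachycardia with stimuli from an electrode that is usually far from the scar sustaining the arrhythmia. A paced wave that reaches the circuit divides in two. The retrograde branch annihilates the circulating wave, and the anterograde branch replaces that wave unless it is blocked. A well-timed stimulus on the circuit itself produces such a block [1].

Sinha and Christini [2] showed that this fails for a remote electrode when conduction velocity and refractory period are constant, because the anterograde branch cannot overtake the refractory tail ahead of it. In their 2D simulations of figure-of-eight reentry, pacing succeeded only after a slow zone was added. They concluded that inhomogeneity is essential, a view developed in [3,4]. A critical electrode distance for termination was later found in a loop-and-tail model [5].

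It has since become clear that pacing can create its own inhomogeneity through restitution, the dependence of the refractory period on the preceding recovery time. Suitable sequences of intervals cause block at a distance in a fibre [6,7]. Comtois and Vinet [8] used the refractory pattern left by a collision to terminate reentry in a uniform ring. Their mechanism uses stimuli on the ring, needs a restitution slope above about one, and fails in long rings. They also mention preliminary simulations in an annulus. Krogh-Madsen and Christini [9] designed ramps that exploit pacing-induced gradients in a ring. Closest to the present work, Sinha and Breuer [10] simulated termination in a uniform ring paced through a 3 cm side branch. In 2D, a wave train can also detach a vortex from an obstacle, provided the obstacle is small enough [11,12].

A sheet poses a difficulty that a ring does not. The block must extend from the scar to a boundary or another scar, since a partial block leaves a free wave end that can start a new reentry. We know of no earlier proof that a remote electrode can produce such a complete block in tissue of uniform refractoriness. Here we give one, with an explicit protocol. Like automated clinical algorithms [13], the protocol consists of a train followed by extrastimuli.

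## II. METHODOLOGY

The tissue $M$ is a compact connected 2D or 3D region with piecewise smooth boundary and no cusps, or a finite connected network of cables. Scars are holes in $M$. Conduction is described by a smooth Riemannian metric in which length equals travel time, so anisotropy and slow zones are allowed. As in the argument of [2], velocity does not depend on rate. The model combines eikonal propagation without curvature (cf. [14]) with the usual restitution rule (cf. [15]).

A point activated a time $D>0$ after recovering is refractory for a time $a(D)$. We call $D$ the diastolic interval. The function $a$ is the same everywhere and is $C^1$, with $a(0)>0$ and $a'>0$. A point is *excitable* at time $t$ if the refractory period of its last earlier activation ended strictly before $t$.

A *conducted path* is a unit-speed path that starts at a stimulus, or at a point activated at time 0, and finds each of its points excitable on arrival. A *history* is a set of activations, more than $a(0)$ apart at each point, in which the activations at positive times are exactly the ends of conducted paths. Fronts may therefore bend around obstacles and around the ends of lines of block. They cannot wait for a refractory tail or creep along it.

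**Reentry.** Up to time 0 the tissue carries a steady reentry of period $T$, with diastolic interval $D^*>0$ given by $D^*+a(D^*)=T$. The point $x$ fires at the times $\varphi(x)$ mod $T$, where $\varphi$ is continuous. These firings form a covering space
$$\tilde M=\{(x,t):t\equiv\varphi(x)\bmod T\},$$
which we assume connected. For a lift $X=(x,t)$ of $x$, put $u_0(X)=t$ and $\sigma X=(x,t+T)$. Let $\rho$ be the travel-time distance on $\tilde M$.

That the reentry is an eikonal wave means two things. First, $|u_0(X)-u_0(Y)|\le\rho(X,Y)$. Second, each $X$ ends a unit-speed path, infinite in the past, along which $u_0$ grows at unit rate. In particular,
$$\rho(X,\sigma^nX)\ge |n|T. \tag{1}$$

The electrode is a point $p$, which senses an activation at $t_0=0$. Put
$$P_n=(p,nT),\qquad f_n(X)=\rho(P_n,X),\qquad s_n=f_{n-1}-f_n .$$
Then $f_n(\sigma X)=f_{n-1}(X)$. We measure the size of the tissue by $H=\max\{f_0(X):0\le u_0(X)\le T\}$.

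**Pacing.** Stimuli are given at times $t_n=t_{n-1}+\Delta_n$ for $1\le n\le N$. Choose a base period $B\in(a(0),T)$ and let $h(D)=B-a(D)$. We require a stable 1:1 response:

**(R)** $a(\tau-a(0))<\tau$ for $B\le\tau\le T$, and every orbit of $h$ in $[0,B-a(0)]$ tends to a fixed point $d$ with $a'(d)<1$.

The first part implies that $h$ maps this interval into $(0,B-a(0)]$. By contraction, (R) holds for every $B$ if $a'<1$ on $[0,T]$. It also holds if $B>a(T)$ and $a'<1$ on $[B-a(T),T]$, however steep $a$ is at shorter intervals.

By (R) and compactness there are periods $T=T_0>T_1>\dots>T_r=B$ with
$$a(T_{i-1}-a(0))<T_i. \tag{2}$$
The protocol uses each of $T_1,\dots,T_{r-1}$ for $n_1$ beats, then $B$ for $n_2$ beats, and ends with
$$S,\ \underbrace{B,\dots,B}_{k},\ L,\ C .$$
For $a(d)<S\le\theta\le B$ define
$$e(\theta)=\theta-a(d+S-\theta),\qquad \Psi(\theta)=a\big(L-a(h^k(e(\theta)))\big). \tag{3}$$
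Since $B=d+a(d)$, we have $d+S-\theta>0$ and $0<e(\theta)\le B-a(0)$. We call $(S,k,L,C)$ a *closing sequence* if $k$ is odd, $a(d)<S<C<B<L$, and
$$\Psi(S)<C<\Psi(C),\qquad L+C-\theta>a(h^k(e(\theta)))\ \text{ for } C\le\theta\le B. \tag{4}$$

**Geometry.** An integer $n$ *leads* at $X$ for the period $\tau\in(0,T)$ if it minimises $n\tau+f_n(X)$. Under steady pacing at that period, stimulus $n$ would be the first to reach $X$. Fix $J=[J_-,J_+]\subset(0,T)$. Let $j(X)$ be the smallest leader for the period $J_+$, and put
$$\theta=f_{j}(X)-f_{j+1}(X)\le J_+ .$$
Because $j(\sigma X)=j(X)+1$, the value $\theta$ depends only on $x$. On a ring it is the anterograde travel time minus the retrograde one. Our geometric condition **(G)** has two parts:

**(G1)** For every $X$ and every period in $J$, each leader is $j(X)$ or $j(X)+1$.

**(G2)** There is $\kappa>0$ such that $\theta$ grows at rate at least $\kappa$ on every piece of a shortest path from $P_0$ lying in $\{j=0,\ \theta\in J\}$.

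In words, only waves from consecutive stimuli collide, and they meet at a nonzero angle.

## III. RESULTS

Our main result holds in any dimension.

**Theorem 1.** *Under (R), closing sequences exist with $L$ arbitrarily close to $B$. Fix a closing sequence, an interval $J$ with $J_-<S$ and $L<J_+$, and periods satisfying (2). There are constants $\delta,c>0$, depending only on these choices and on $a$ and $T$, with the following property. Suppose that the tissue, reentry and electrode satisfy (G), that*
$$n_1\ge c(1+H),\qquad n_2\ge c(n_1+|\log\kappa|),$$
*and that every pacing interval is within $\delta$ of its nominal value. Then there is exactly one history, and it contains no activation after a finite time.*

The geometry thus affects the length of the train, but not the intervals or their tolerance. The next result verifies (G) for the standard forms of anatomical reentry.

**Theorem 2.** *Let the electrode be anywhere in $M$.*

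*(a) Let a wave rotate around one smooth convex scar, of perimeter $T$ in travel time, in a uniform convex sheet. More generally, let $M$ be a uniform slab of travel-time thickness $w\ge0$ over such a sheet, with the product metric. Then (G) holds whenever $J_+<\sqrt{T^2+w^2}-w$.*

*(b) Let $M$ be a sheet or network that can be drawn on a sphere, with any smooth conduction velocity and any number of scars. Suppose $\varphi$ winds $+1$ times around one hole, $-1$ times around another, and zero times around the rest. Then, outside a closed subset of $(0,T)$ of measure zero, every period is interior to an interval $J$ on which (G) holds.*

In (b) an outer edge counts as a hole. The statement therefore covers single-loop and figure-of-eight reentry, on a plane sheet or on a cylinder like that of [2].

**Corollary.** *In case (a), pacing terminates reentry whenever (R) holds for some $B<\sqrt{T^2+w^2}-w$. In case (b), it does so whenever $0<a'<1$ and $a(0)$ lies outside the exceptional set.*

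For (b), choose $J$ with $a(0)$ in its interior and take $a(0)<B<L<J_+$.

As an example that can be checked by hand, let $a(D)=200+D/2$ and $T=350$, in milliseconds. Take $B=290$, so that $d=60$ and (2) holds with $r=1$. With $S=232$, $k=1$ and $L=340$,
$$e(\theta)=\tfrac32\theta-346,\qquad \Psi(\theta)=204.25+\tfrac{3}{16}\theta .$$
The second condition in (4) reads $8.5+C-5\theta/8>0$, and both conditions hold for $247.75<C<251.38$. Hence a sufficiently long burst at 290 ms, followed by intervals of 232, 290, 340 and 250 ms, ends this tachycardia in every sheet of type (a), from every electrode position.

## IV. DISCUSSION

The mechanism is as follows. The premature stimulus $S$ shifts the collision line for one beat, so a strip of tissue is activated early from the retrograde side. The next diastolic interval in the strip is lengthened. This disturbance changes sign at each beat, and for odd $k$ it shortens the last diastolic interval. The long interval $L$ raises the refractory period enough for the last wave to be nearly critical while still reaching the strip. The disturbance depends on position essentially through $\theta$ alone, so the block forms along a whole level set. We now make this precise.

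**Closing sequences.** Take $L>B$ so close to $B$ that $C_\infty=a(L-a(d))<B$, and take $S\in(a(d),C_\infty)$. Since $h$ is monotone, $h^k\to d$ uniformly, and so $\Psi\to C_\infty$ uniformly. For odd $k$ the chain rule gives $\Psi'>0$. For large odd $k$ we thus have $S<\Psi(S)<B$ and $\Psi(\Psi(S))>\Psi(S)$. Any $C$ slightly above $\Psi(S)$ then satisfies the first condition in (4). In the second, the left side exceeds $S$ and the right side tends to $a(d)<S$.

The rest of Theorem 1 takes five steps. Every constant and every restriction on $\delta$ below is independent of the tissue.

**Step 1: arrival times without block.** Put $\Delta_n=T$ for $n\le0$, and add fictitious stimuli with $\Delta_n=J_+$ for $n>N$. Fix $T'$ with $\max(T_1,J_+)<T'<T$. For small $\delta$, every $\Delta_n$ with $n\ge1$ lies in $[J_-,T']$, and those from the first $B$ onward lie in $J$. Define the 1-Lipschitz function
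$$u(X)=\min\Big\{u_0(X),\ \min_{n\ge1}\,[t_n+f_n(X)]\Big\}. \tag{5}$$
A source attaining the minimum *wins* at $X$. By (1), $u(P_n)=t_n$.

Let $b=\lfloor u_0(X)/T\rfloor$ and $K=\lceil H/(T-T')\rceil+1$. We have $f_b\le H$ and $f_n\ge|u_0-nT|$. For $b\ge1$, comparison with stimulus $b$ shows that:

- a winner $n<b$ satisfies $(b-n)T\le H+(b-n)T'$;
- a winner $n>b$ satisfies $(n-b-1)T\le H$;
- $u_0$ wins only if $bT\le bT'+H$.

For $b\le0$ a winning stimulus needs $nT<2u_0$, so $n=1$ and $b=0$. Thus a winning stimulus has $|n-b|\le K$, and $u_0$ wins only if $b\le K$. The same comparison gives $|j-b|\le K$.

Given $x$, let $X_n$ be its lift with $j(X_n)=n$, and put $I_n=u(X_n)-u(X_{n-1})$. If stimulus $i$ wins at $X_n$, using stimulus $i-1$ at $X_{n-1}$ gives $I_n\ge\Delta_i$. For $i=1$ we use $u_0\le f_0$ instead. If $i$ wins at $X_{n-1}$, then similarly $I_n\le\Delta_{i+1}$. When $u_0$ wins, the same bounds hold with $T$. Hence
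$$\min_{|i-n|\le2K+1}\Delta_i\ \le\ I_n\ \le\max_{|i-n|\le2K+1}\Delta_i . \tag{6}$$

Extend $a$ by the constant $a(0)$ to negative arguments. Define $D=D^*$ where $b<0$, and recursively
$$D(X)=u(X)-u(\sigma^{-1}X)-a(D(\sigma^{-1}X)). \tag{7}$$
Write $D_n=D(X_n)$. The function $D$ is continuous and at most $T$. With $A=\max_{[0,T]}a'$, induction bounds its rate of change along unit-speed paths in $\{b\le n\}$ by $2(1+A)^n$ for $n\ge0$.

**Step 2: entrainment causes no block.** Let $m=N-k-2$ be the index of the interval $S$, and let $n_0=(r-1)n_1+2K+2$. Take $c$ large enough that $n_2\ge n_1\ge4K+3$.

For $n\ge n_0$, any winner at $X_n$ is a stimulus $i$ with $|i-n|\le2K$, and the intervals between $i$ and $n$ lie in $J$. If $i<n$, then
$$t_n-t_i\le(n-i)J_+<f_i-f_n,$$
so $i$ loses. If $i>n+1$, let $n'\in\{n,n+1\}$ lead for the period $J_-$. By (G1),
$$t_i-t_{n'}\ge(i-n')J_->f_{n'}-f_i,$$
so $i$ loses again. Only $n$ and $n+1$ can win, and therefore
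$$u(X_n)=f_0(X_0)+\min(t_n,\ t_{n+1}-\theta)\qquad(n\ge n_0), \tag{8}$$
$$I_n=\Delta_n+\min(\Delta_{n+1},\theta)-\min(\Delta_n,\theta)\qquad(n>n_0). \tag{9}$$

By (6) and (9), $|I_n-B|\le\delta$ for $n_0\le n\le m-2$. For $n\le n_0$, the windows in (6) for $n-1$ and $n$ together meet at most two consecutive periods $T_i$. So for every $n\le m-2$, both $I_{n-1}$ and $I_n$ lie in one of the intervals $[T_i-\delta,T_{i-1}+\delta]$. For small $\delta$, (2) gives
$$D_n\ge T_i-\delta-a(T_{i-1}+\delta-a(0))>0 .$$

Choose $\lambda<1$ and an interval centred at $d$ on which $a'\le\lambda$. By (R) and continuity, for small $\delta$ the sequence $D_n$ enters this interval within a fixed number of beats after $n_0$ and stays there until $m-2$. Hence
$$|D_{m-2}-d|\le c_1(\delta+\lambda^{m-n_0}),\qquad \Big|\frac{\partial D_{m-2}}{\partial D_{n_0}}\Big|\le c_1\lambda^{m-n_0}, \tag{10}$$
where the derivative is taken with the $I_n$ fixed.

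**Step 3: only the last wave fails.** Suppose first that $\delta=0$ and $D_{m-2}=d$. By (9), $I_N=\max(C,\theta)$ and $I_n=B$ for $m<n\le N-3$. The other intervals are as follows.

| Range | $I_{m-1}$ | $I_m$ | $I_{N-2}$ | $I_{N-1}$ |
|---|---|---|---|---|
| $S\le\theta\le C$ | $B+S-\theta$ | $\theta$ | $B$ | $L$ |
| $C\le\theta\le B$ | $B+S-\theta$ | $\theta$ | $B$ | $L+C-\theta$ |
| $B\le\theta\le L$ | $S$ | $B$ | $\theta$ | $L+C-\theta$ |

For $\theta<S$ the entries are those for $\theta=S$, and for $\theta>L$ they are those for $\theta=L$.

In the first two rows, $D_{m-1}=d+S-\theta>0$ and $D_{m+i}=h^i(e(\theta))>0$ for $0\le i\le k$. Next, $D_{N-1}>0$, by (R) in the first row and by (4) in the second. In the first row we also have $D_N=C-\Psi(\theta)$.

In the third row, $D_{m-1+i}=h^i(e(S))>0$ for $0\le i\le k$. With $q=h^k(e(S))$ we get $D_{N-2}=\theta-a(q)\ge h(q)>0$ and
$$D_{N-1}=L+C-\theta-a(\theta-a(q))\ \ge\ C-\Psi(S)>0,$$
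because the middle expression decreases with $\theta$.

By (4) we can fix $S<\theta_1<\theta_2<C$ with $\Psi(\theta_1)<C<\Psi(\theta_2)$. All these inequalities are strict, uniformly in $\theta$, and involve a fixed number of beats. By (10) they persist for small $\delta$ and large $c$. Thus at every point of the tissue
$$D_n>0\ \ (n<N),\qquad D_N>0\ \text{ if }\theta\le\theta_1,\qquad D_N<0\ \text{ if }\theta=\theta_2 . \tag{11}$$

Call $\{j=N,\ \theta_1\le\theta\le\theta_2\}$ the *strip*. We take $\delta<\min(\theta_1-S,\,C-\theta_2)$. In the strip, (9) then gives $I_n=\Delta_n$ for $n_0<n\le N$, except that $I_{m-1}=\Delta_{m-1}+\Delta_m-\theta$ and $I_m=\theta$. So $D_N$ is a $C^1$ function of $\theta$ and $D_{n_0}$. Its $\theta$-derivative is close to $-\Psi'$, and hence at most $-\gamma$ for a constant $\gamma>0$.

By (G2), (10) and Step 1, the rate of change of $D$ along a shortest path from $P_N$ within the strip is at most
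$$-\gamma\kappa+c_2\lambda^{m-n_0}(1+A)^{n_0+K}.$$
Here $m-n_0\ge n_2-n_1$ and $n_0+K\le rn_1$, so the rate is negative for large $c$. Thus $D$ decreases along such paths.

**Step 4: the block has no free end.** For $\tau=\theta_1,\theta_2$, let $V(\tau)$ be the open set where all leaders for the period $\tau$ are at most $N$. By (G1),
$$V(\tau)=\{j<N\}\cup\{j=N,\ \theta<\tau\}.$$
At a boundary point both $N$ and $N+1$ lead, so $j=N$ and $\theta=\tau$ there. Define
$$U=V(\theta_2)\cap\{D>0\}.$$
This set is open. By (11) it contains $V(\theta_1)$, and on its boundary $j=N$ and $D\le0$. By (8) and Step 1, no fictitious stimulus wins in $U$.

Let $X\in U$. Take a shortest path to $X$ from a winning stimulus, or the reentry's own path if $u_0$ wins. The same source wins all along this path, and $u$ grows on it at unit rate. We claim that the path stays in $U$.

It begins in $V(\theta_1)$, since by (1) the only leader at $P_i$ is $i$, and since $j<N$ in the distant past. Suppose it leaves $V(\theta_1)$. At the first exit $j=N$ and $\theta=\theta_1$, so by (8) its source is stimulus $N$. From there on, $s_{N+1}=f_N-f_{N+1}$ is nondecreasing and hence at least $\theta_1$.

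Since $N$ wins, $j$ is $N-1$ or $N$ on this remaining piece. Winning also gives $s_N\ge\Delta_N\ge J_-$. Together with $s_{N+1}>J_-$, this shows that $N+1$ beats both $N$ and $N-1$ for the period $J_-$, so (G1) excludes $j=N-1$. Therefore $j=N$ and $\theta_1\le\theta\le\theta(X)<\theta_2$ on the whole piece. By Step 3, $D\ge D(X)>0$ there, which proves the claim.

**Step 5: the history.** Let $E_0=\{(x,u(X)):X\in U\}$. For $t\le0$ this is the steady reentry. Fix $0<\eta<\frac12\min(a(0),J_-)$, and suppose a history $E$ agrees with $E_0$ up to a time $\bar t\ge0$.

Consider a conducted path ending in $(\bar t,\bar t+\eta]$, and follow it from time $\bar t$, or from its stimulus if that is later. It has a lift $\Gamma(t)$ that starts in $U$ with $u=t$. Since $u$ is 1-Lipschitz,
$$\bar t-\eta\le u(\Gamma(t))\le t .$$
By (6), each $x$ has at most one lift $X$ with $|u(X)-\bar t|\le\eta$. So if $\bar t<u(X)\le\bar t+\eta$, the point $x$ is not activated during $(\bar t,u(X))$. If also $X$ lies in the closure of $U$, its previous activation is at $u(\sigma^{-1}X)$, and it is excitable at time $u(X)$ exactly when $D(X)>0$. The paths of Step 4 are therefore conducted, and $E$ contains $E_0$ up to time $\bar t+\eta$.

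Conversely, while $\Gamma(t)\in U$ we must have $u(\Gamma(t))=t$. Otherwise that point fired at most $2\eta$ earlier and is still refractory. If $\Gamma$ left $U$, it would thus reach a boundary point $Y$ at time $u(Y)$. But $D(Y)\le0$, so that point is not excitable. Hence $E=E_0$ up to $\bar t+\eta$, and by induction for all time.

The same converse argument, applied to $E_0$ itself, shows that its conducted paths end in $E_0$. With Step 4, this shows that $E_0$ is a history. Finally, $u\le u_0<(N+K+1)T$ on $U$, so all activity stops. This proves Theorem 1. ∎

**Collision angles.** We turn to Theorem 2. Away from corners, a shortest path is $C^1$, has acceleration bounded in terms of the curvature of the boundary, and is an ordinary geodesic where it avoids the boundary [16,17].

Suppose a shortest path from $P_0$ passes through a non-corner point $X$, and one from $P_1$ arrives there at an angle $\alpha$ to it. To reach the point a distance $\varepsilon$ beyond $X$ on the first path, we can leave the second path a distance $\varepsilon$ before $X$ and cut the corner. So $f_1$ grows by at most $-\varepsilon+2\varepsilon\cos(\alpha/2)+o(\varepsilon)$, and $s_1$ grows at a rate of at least
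$$2-2\cos(\alpha/2). \tag{12}$$
A positive lower bound on $\alpha$ thus gives (G2). Note that $\{j=0\}$ is bounded, since $|j-b|\le K$.

**Convex scar.** In the sheet, each homotopy class of paths around the scar contains one taut path, which is the shortest. It is a straight segment, or an arc of the scar's edge with tangent segments at its ends. Consider the taut path from $P_n$ to $X$.

- If it contains an arc in the sense of rotation, adding one turn gives the taut path from $P_{n-1}$, so $s_n=T$.
- If it contains an opposite arc, then likewise $s_{n+1}=-T$.
- If it is straight, $f_n$ is the least of all the $f_i$, so $s_{n+1}\le0$.

Hence the sequence $s_n$ consists of terms equal to $T$, then one other term, then nonpositive terms.

In the slab, $f_n$ is replaced by $\sqrt{f_n^2+z^2}$, where $z\le w$ is the difference in depth between $X$ and the electrode. A planar difference $s_n\ge T$ becomes at least $\sqrt{T^2+w^2}-w>J_+$, and a nonpositive difference stays nonpositive. The increments of $n\tau+f_n$ are $\tau-s_n$, so (G1) follows.

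On the closure of $\{j=0,\ \theta\in J\}$, the planar value of $s_1$ lies in $(0,T)$. Suppose the planar paths from $P_0$ and $P_1$ arrived in the same direction. Traced backward they would coincide, with $s_1$ constant, until they touched the scar tangentially. They could not reach a source first, because $|s_1|\ge T$ there. Prolonging both along the scar from that contact would give $s_1=\pm T$, a contradiction. So the arrival directions differ, in the sheet and hence in the slab. They are continuous on a compact set, and (12) gives (G2). This proves (a).

**General sheets and networks.** In case (b), remove a point from each of the two distinguished holes. The rest of the sphere is a cylinder, so $\tilde M$ embeds in the plane with $\sigma$ acting as translation by a vector $\mathbf v$. We claim that for every $X$ and $n$,
$$s_n\ge T,\qquad\text{or}\qquad s_{n+1}\le-T,\qquad\text{or}\qquad s_{n+1}\le s_n . \tag{13}$$
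The proof combines an ordered form of the chord theorem of Lévy and Hopf [18] with the exchange of crossing paths used in Aubry–Mather theory [19].

Let $\Gamma:[0,1]\to\tilde M$ follow a shortest path from $P_{n-1}$ to $X$ and then a shortest path from $X$ to $P_{n+1}$. Extend it by $\Gamma(\xi+1)=\Gamma(\xi)+2\mathbf v$. For $0\le\zeta\le\frac12$, consider the closed plane curve
$$F_\zeta(\xi)=\Gamma(\xi+\zeta)-\Gamma(\xi)-\mathbf v .$$
The curve $F_0$ is constant, while $F_{1/2}(\xi+\frac12)=-F_{1/2}(\xi)$. If no $F_\zeta$ vanished, their common winding number about the origin would be both zero and odd. So $\Gamma(\xi+\zeta)=\sigma\Gamma(\xi)$ for some $\xi\in[0,1)$ and $\zeta>0$. If $\xi+\zeta>1$, this also reads $\Gamma(\xi)=\sigma\Gamma(\xi+\zeta-1)$. In either case the original path contains a point $Y$ followed by $\sigma Y$.

If both points lie on the first half, deleting the part between them and using (1) gives $f_n\le f_{n-1}-T$. If both lie on the second half, we get $f_n\le f_{n+1}-T$. Otherwise,
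$$\begin{aligned}f_n(X)&\le f_n(Y)+\rho(Y,X)=f_{n+1}(\sigma Y)+\rho(Y,X),\\ f_n(X)&\le f_n(\sigma Y)+\rho(\sigma Y,X)=f_{n-1}(Y)+\rho(\sigma Y,X).\end{aligned} \tag{14}$$
Adding gives $2f_n\le f_{n-1}+f_{n+1}$, which proves (13).

It follows that for $0<\tau<T$, each of the inequalities $s_n\le\tau$ and $s_n<\tau$ passes from $n$ to $n+1$. If (G1) fails at $X$, some $i\ge j+2$ leads for a period in $J$, so $s_i\ge J_-$, while $s_{j+1}\le J_+$. After a shift, we obtain a point with $j=0$ and $s_1,s_2\in J$.

Call $\tau\in(0,T)$ *exceptional* if $\tau=s_1(X)$ at a corner, or at a point where shortest paths from $P_0$ and $P_1$ arrive in the same direction. In a network the vertices count as corners. Let $\tau$ be nonexceptional and let $J$ shrink to $\tau$.

If (G1) kept failing, compactness would give a point $X$ with $s_1=s_2=\tau$. Both lines of (14), with $n=1$, would then be equalities. So $Y$ would lie on shortest paths to $X$ from both $P_0$ and $P_1$, and $\sigma Y$ on shortest paths from both $P_1$ and $P_2$. At least one of $Y,\sigma Y$ differs from $X$. Shortest paths from $P_0$ and $P_1$ would therefore share a final piece ending at $X$ or at $\sigma^{-1}X$, making $\tau$ exceptional.

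Similarly, for small $J$ the set $\{j=0,\ \theta\in J\}$ stays away from corners, and its collision angles are bounded below. Otherwise the acceleration bound and the Arzelà–Ascoli theorem would produce a limit point making $\tau$ exceptional. By (12), (G2) holds.

It remains to show that the exceptional values have measure zero. Corners give countably many. Two paths arriving in the same direction coincide backward, with $s_1$ constant, until they meet a corner or touch the smooth boundary tangentially, possibly at $X$ itself. As before, they cannot reach a source first. At such a tangency, $f_0$ and $f_1$ both have one-sided derivative 1 along the boundary, so $s_1$ has one-sided derivative 0. A Lipschitz function of one variable maps the set of such points to a null set.

The periods interior to an interval satisfying (G) thus form an open set of full measure. This proves (b). ∎

If $a$ is constant, so is $\Psi$, and (4) cannot hold. This is the case covered by the argument in [2]. Step 2 also shows that sufficiently gradual acceleration causes no block even with restitution, which is consistent with the failed bursts and ramps reported there.

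## V. CONCLUSION

These results concern an idealised model, and we have not tested them by simulation. The model omits rate dependence of velocity, front curvature and electrotonic smoothing of repolarisation. It also assumes that a front dies on meeting refractory tissue. In a sheet the last wave may meet the line of block obliquely, and a model that lets fronts creep along a refractory tail could behave differently.

The timing window in our example is under 4 ms, and the trains we require may be much longer than clinical ones. In Theorem 2(b) the interval $J$, and hence the protocol, depends on the tissue. For general 3D shapes, and for reentries that wind around more than two holes, (G) must be checked separately and may fail.

Within the model, inhomogeneity of the circuit is not necessary for termination. Any positive restitution slope compatible with stable entrainment lets a distant electrode create a complete line or surface of block in the geometries above.
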